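# The Semiclassical Einstein Equation on Cosmological Spacetimes as an Ordinary Differential Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pinamonti and Siemssen proved that the semiclassical Einstein equation for a massive, conformally coupled scalar field on flat cosmological spacetimes has unique local and maximal solutions. We give a short proof of their theorem. After the adiabatic subtraction, the squared modulus of each mode is a driven harmonic oscillator. Together with the scale factor and the Hubble function, these oscillators obey an ordinary differential equation in a Banach space, to which the Picard–Lindelöf theorem applies. Grönwall's inequality is the only estimate required.

## Introduction

In the semiclassical Einstein equation
$$G_{ab}+\Lambda g_{ab}=\omega({:}T_{ab}{:})$$
the state $\omega$ evolves on the metric that is to be found. If the state is eliminated, the right-hand side becomes a renormalized functional of the whole history of the metric. Controlling this functional is the main task in the existence theory.

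For a massive, conformally coupled scalar field on flat Friedmann–Lemaître–Robertson–Walker (FLRW) spacetimes, local solutions were first obtained by Pinamonti [9] from data on a null surface. Pinamonti and Siemssen [10] then constructed local and maximal solutions from data at a finite time. This is the main theorem of Siemssen's thesis [12, Thms. 8.5, 8.8 and Prop. 8.9]. Their proof expands the modes in a perturbation series and bounds the Wick square order by order, with an oscillatory integral at first order. It repeats the analysis for the functional derivative, applies a fixed-point theorem for Volterra functionals, and adapts the estimates once more to continue the solution.

Arbitrary curvature coupling was treated later by two methods. Meda, Pinamonti and Siemssen [7] extend the fixed-point approach by inverting an operator with a logarithmic kernel; see also the review [6]. Gottschalk and Siemssen [4] evolve the infinite sequence of coincidence limits of the regularized two-point function in a scale of Banach spaces. Their states are of Hadamard type, unlike the state of [10, 12]. For a massless, conformally coupled field the state drops out of the traced equation; see [5] for a recent application.

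Our proof keeps the state as an unknown. This idea, and the closed linear system for the equal-time two-point function of a mode, come from Eltzner and Gottschalk [3] and from [4], which are the works closest to ours in method. The subtraction terms are those of adiabatic regularization [8]. Equations for the finite remainders of modes were used by Baacke, Heitmann and Pätzold [1], and the interaction picture is a standard device for semilinear equations [11].

What we add is the observation that a finite subtraction already gives a Lipschitz system in a single Banach space. The remainder is $O(k^{-4})$, and so absolutely integrable, at the price of a source term containing the derivative $H'$ of the Hubble function. This costs nothing, because the Einstein equation itself expresses $H'$ through the unknowns.

Section 1 states the problem and derives the oscillator equation. Local solutions are constructed in Sect. 2 and maximal ones in Sect. 3. From [10, 12] we take only the formulation of the problem.

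## 1. Preliminaries

### 1.1. The state and the semiclassical Friedmann equation

We use units with $8\pi\mathrm G=1$ and put $H_c^2=1440\pi^2$. Primes denote derivatives in conformal time $\tau$, and the initial time is shifted to $\tau_0=0$. Fix a mass $m>0$, a cosmological constant $\Lambda$, a length scale $\lambda>0$, and initial values
$$a_0>0,\qquad |H_0|<H_c .$$

Let $I$ be an interval of the form $[0,\tau_1]$ or $[0,\tau_1)$ with $\tau_1>0$. A continuous function $H:I\to\mathbb R$ is *regular* if $|H(\tau)|<H_c$ and $a_0\int_0^\tau H\,\mathrm d\eta<1$ for all $\tau\in I$. Its scale factor
$$a(\tau)=a_0\Big(1-a_0\int_0^\tau H\,\mathrm d\eta\Big)^{-1}$$
is the positive solution of $a'=a^2H$, $a(0)=a_0$.

For $k\ge0$ set
$$k_0=\sqrt{k^2+m^2a_0^2},\qquad V=m^2(a^2-a_0^2).$$
The state is the adiabatic state of order zero, whose modes are determined by
$$\chi_k''+(k_0^2+V)\chi_k=0,\qquad \chi_k(0)=(2k_0)^{-1/2},\qquad \chi_k'(0)=\mathrm ik_0\chi_k(0).\tag{1.1}$$
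Its renormalized Wick square is $\omega({:}\varphi^2{:})=a^{-2}X+\ell(a)$, where
$$X=\lim_{\varepsilon\to0^+}\frac1{2\pi^2}\int_0^\infty\Big(|\chi_k|^2-\frac1{2k_0}+\frac V{4k_0^3}\Big)\mathrm e^{-\varepsilon k}k^2\,\mathrm dk\tag{1.2}$$
and, with $\gamma$ denoting Euler's constant,
$$\ell(a)=\frac{m^2}{16\pi^2}\Big(\frac12-\frac{a_0^2}{a^2}+2\ln\frac{\mathrm e^\gamma m\lambda a_0}{\sqrt2\,a}\Big).$$

With the renormalization constants of [12], the traced semiclassical Einstein equation is
$$H(\tau)=H_0+\int_0^\tau f\big(a(\eta),H(\eta),X(\eta)\big)\,\mathrm d\eta,\tag{1.3}$$
where
$$f(a,H,X)=\frac{a}{H_c^2-H^2}\Big(H^4-2H_c^2H^2-\tfrac{15}2m^4+240\pi^2\big(m^2a^{-2}X+m^2\ell(a)+4\Lambda\big)\Big).$$
All we shall use about $f$ is that it is affine in $X$, with coefficients that are smooth functions of $(a,H)$ on
$$\Omega=(0,\infty)\times(-H_c,H_c).$$

**Definition 1.1.** A *regular solution* on $I$ is a regular function $H$ for which (1.3) is meaningful and true. That is, $X$ exists almost everywhere, the integrand is Lebesgue integrable on compact subintervals, and (1.3) holds on $I$.

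No differentiability is assumed. However, a regular solution is an indefinite integral, so it is absolutely continuous on compact subintervals. We therefore need to study (1.2) only for absolutely continuous $H$.

### 1.2. Adiabatic regularization of the Wick square

Define real functions $x,y$ of $(\tau,k)$ by
$$
\begin{aligned}
u&:=|\chi_k|^2=\frac1{2k_0}-\frac V{4k_0^3}+\frac x{k_0^4},\\
e&:=|\chi_k'|^2+(k_0^2+V)|\chi_k|^2=k_0+\frac V{2k_0}-\frac{V^2}{8k_0^3}+\frac y{k_0^4}.
\end{aligned}\tag{1.4}
$$
We combine $x$ and $x'$ into the complex amplitude
$$z=\mathrm e^{2\mathrm ik_0\tau}\Big(x+\frac{\mathrm ix'}{2k_0}\Big),\qquad\text{so that}\qquad x=\operatorname{Re}\big(\mathrm e^{-2\mathrm ik_0\tau}z\big).\tag{1.5}$$
For a function $h$ of $k$ we write
$$\langle h\rangle=\frac1{2\pi^2}\int_0^\infty h(k)\,\frac{k^2}{k_0^4}\,\mathrm dk .$$
Since $k_0\ge ma_0>0$, this is the integral with respect to a finite measure.

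**Proposition 1.2.** *Let $H$ be regular and absolutely continuous on $[0,\tau_1]$, with $H(0)=H_0$. For every $k$, the functions $z,y$ are absolutely continuous in $\tau$ and satisfy, almost everywhere,*
$$
\begin{aligned}
z'&=\mathrm i\,\mathrm e^{2\mathrm ik_0\tau}\Big(\frac{V''+3V^2}8+\frac{y-2Vx}{k_0}\Big),& z(0)&=z_0:=\tfrac{\mathrm i}4m^2a_0^3H_0,\\
y'&=V'x,& y(0)&=0 .
\end{aligned}\tag{1.6}
$$
*They are jointly continuous and bounded on $[0,\tau_1]\times[0,\infty)$. In particular, $X=\langle x\rangle$ exists everywhere and is continuous.*

*Proof.* By (1.1), $u$ is $C^2$, $e$ is $C^1$, and
$$e'=V'u,\qquad u''=2e-4(k_0^2+V)u .$$
The function $V'=2m^2a^3H$ is absolutely continuous, and hence so are $x'$, $z$ and $y$.

Inserting (1.4) into the first identity gives $y'=V'x$. In the second, the terms of order $k_0$ and $k_0^{-1}$ cancel, which leaves
$$-\frac{V''}{4k_0^3}+\frac{x''}{k_0^4}=\frac{3V^2}{4k_0^3}+\frac{2y-4(k_0^2+V)x}{k_0^4}.$$
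Equivalently,
$$x''+4k_0^2x=\frac{k_0}4\,(V''+3V^2)+2y-4Vx .$$
Differentiating (1.5) gives $z'=\frac{\mathrm i}{2k_0}\mathrm e^{2\mathrm ik_0\tau}(x''+4k_0^2x)$, and the equation for $z$ follows. At $\tau=0$ we have $V=0$, $u=1/(2k_0)$, $u'=0$ and $e=k_0$. Thus $x=y=0$ and $x'=k_0V'/4$ there, which yields the initial values.

Joint continuity holds because $\chi_k$ and $\chi_k'$ solve a linear equation whose coefficients and data depend continuously on $k$. Finally, $|x|\le|z|$, so (1.6) shows that $n=|z|+|y|$ obeys
$$n(\tau)\le|z_0|+\frac18\int_0^{\tau_1}|V''+3V^2|\,\mathrm d\eta+\int_0^\tau\Big(|V'|+\frac{1+2|V|}{ma_0}\Big)n\,\mathrm d\eta .$$
The coefficients do not depend on $k$, so Grönwall's inequality bounds $n$ uniformly. The assertions about $X$ follow by dominated convergence. $\square$

**Remark 1.3.** The full Einstein equation adds to (1.3) the constraint $3H_0^2=\rho(0)+\Lambda$, where $\rho$ is the energy density. This only restricts the constants $H_0$ and $\Lambda$, so it is covered by the results below.

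The finiteness of $\rho$ can be read off from Proposition 1.2. With $\omega_k^2=k_0^2+V$, the regularized energy of a mode used in [12] is
$$e-\omega_k-\frac{V'^2}{32\,\omega_k^5}=\frac y{k_0^4}+O(k_0^{-5}),$$
and this is integrable against $k^2\,\mathrm dk$ at every time.

## 2. Local solutions

We use the following form of the Picard–Lindelöf theorem [2, Chap. II, §1].

> Let $\mathcal O$ be an open subset of a real Banach space $\mathcal B$. Let $F:\mathbb R\times\mathcal O\to\mathcal B$ be continuous, and locally Lipschitz in its second argument uniformly in the first. Then through each point of $\mathbb R\times\mathcal O$ passes a $C^1$ solution of $Y'=F(\tau,Y)$ defined on an open interval. Two solutions on the same interval that agree at one time are equal.

Let $\mathcal C$ be the space of continuous functions $h:[0,\infty)\to\mathbb C$ such that $k_0^{-1/2}h(k)\to0$ as $k\to\infty$, with the norm
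$$\|h\|=\sup_{k\ge0}k_0^{-1/2}|h(k)| .$$
We regard $\mathcal C$ as a real Banach space and write $\mathcal C_{\mathbb R}$ for the subspace of real-valued functions. The weight is chosen to give two properties.

**(a)** The constant functions belong to $\mathcal C$. Point evaluation, taking the real part and multiplication by $k_0^{-1}$ are bounded linear maps. So is $\langle\,\cdot\,\rangle$, because $\int_0^\infty k^2k_0^{-7/2}\,\mathrm dk<\infty$.

**(b)** If $h(\tau,k)$ is jointly continuous and $|h(\tau,k)|\le|g(k)|$ for some $g\in\mathcal C$, then $\tau\mapsto h(\tau,\cdot)$ is a continuous curve in $\mathcal C$. Indeed, large $k$ contribute uniformly little to the norm, and $h$ is uniformly continuous on compact sets.

We now treat $Y=(a,H,z,y)$ as an independent variable in the open set
$$\mathcal O=\Omega\times\mathcal C\times\mathcal C_{\mathbb R}\subset\mathbb R^2\times\mathcal C\times\mathcal C_{\mathbb R}.$$
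Abbreviate $x=\operatorname{Re}(\mathrm e^{-2\mathrm ik_0\tau}z)$ and
$$V_0=m^2(a^2-a_0^2),\qquad V_1=2m^2a^3H,\qquad V_2=6m^2a^4H^2+2m^2a^3f(a,H,\langle x\rangle).$$
Let $Y'=F(\tau,Y)$ denote the system
$$
\begin{aligned}
a'&=a^2H, & z'&=\mathrm i\,\mathrm e^{2\mathrm ik_0\tau}\Big(\frac{V_2+3V_0^2}8+\frac{y-2V_0x}{k_0}\Big),\\
H'&=f(a,H,\langle x\rangle),\qquad & y'&=V_1x,
\end{aligned}\tag{2.1}
$$
and put $Y_0=(a_0,H_0,z_0,0)\in\mathcal O$. By the chain rule, the two equations on the left imply
$$(V,V',V'')=(V_0,V_1,V_2).\tag{2.2}$$

**Proposition 2.1.** *The map $F$ satisfies the hypotheses of the Picard–Lindelöf theorem. For every compact $K\subset\Omega$ there is a constant $C_K$ such that*
$$\|F(\tau,Y)\|\le C_K(1+\|Y\|)\qquad\text{whenever }(a,H)\in K.\tag{2.3}$$

*Proof.* Since $f$ is affine in $X$, property (a) shows that $F(0,\cdot)$ is a bounded affine map of $(z,y)$ whose coefficients depend smoothly on $(a,H)\in\Omega$. It is therefore locally Lipschitz and satisfies (2.3).

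Let $R_\tau$ multiply the component $z$ by $\mathrm e^{2\mathrm ik_0\tau}$ and leave the other components fixed. Then
$$F(\tau,Y)=R_\tau F(0,R_{-\tau}Y).$$
Each $R_\tau$ is an isometry, so (2.3) holds for all $\tau$. Likewise, $F(\tau,\cdot)$ has a Lipschitz constant independent of $\tau$ when $(a,H)$ ranges over a compact rectangle and $z,y$ range over balls about the origin. Finally, $\tau\mapsto R_\tau Y$ is continuous by (b). As the $R_\tau$ are isometries, $(\tau,Y)\mapsto R_\tau Y$ is jointly continuous, and hence so is $F$. $\square$

**Proposition 2.2.** *A function $H$ is a regular solution on $I$ if and only if it is the second component of a $C^1$ solution $Y:I\to\mathcal O$ of (2.1) with $Y(0)=Y_0$.*

*Proof.* "$\Rightarrow$": Let $a$ be the scale factor of $H$, and define $z,y$ by (1.4) and (1.5). Proposition 1.2 applies on every compact subinterval $[0,\tau_1]\subset I$. Together with (b), it shows that $Y=(a,H,z,y)$ is a continuous curve in $\mathcal O$ and that $X=\langle x\rangle$ is continuous. Hence $H'=f(a,H,\langle x\rangle)$ everywhere, and (2.2) holds. It follows that
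$$Y(\tau)=Y_0+\int_0^\tau F(\eta,Y(\eta))\,\mathrm d\eta,$$
since the last two components of this identity, evaluated at any $k$, are the integrated form of (1.6). The integrand is continuous, so $Y$ is a $C^1$ solution.

"$\Leftarrow$": The function $H$ is $C^1$ with $|H|<H_c$. Since $a>0$ and $(1/a)'=-H$, it is regular and $a$ is its scale factor. Solve (1.1) for this scale factor, and let $\tilde z,\tilde y$ be the resulting functions (1.4), (1.5).

For fixed $k$, both $(z,y)$ and $(\tilde z,\tilde y)$ solve (1.6): the former by (2.2), the latter by Proposition 1.2. With $V$ given, (1.6) is a linear initial value problem in $\mathbb C\times\mathbb R\cong\mathbb R^3$, so the two pairs coincide. Thus $\langle x\rangle$ equals the mode integral $X$, and integrating the equation for $H'$ gives (1.3). $\square$

The main theorem is now immediate.

**Theorem 2.3.** *For all $a_0>0$ and $|H_0|<H_c$, equation (1.3) has a regular solution on some interval $[0,\tau_1]$. On any interval $I$ it has at most one regular solution. Every regular solution is $C^1$, so the metric is $C^2$.*

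*Proof.* By Proposition 2.1, the Picard–Lindelöf theorem applies to (2.1) with $Y(0)=Y_0$. Proposition 2.2 transfers existence, uniqueness and differentiability to (1.3). $\square$

In [12, Thm. 8.5] uniqueness is stated within a closed subset $U\subset C[0,\tau_1]$. To obtain that form, fix $r$ with $|H_0|<r<H_c$, and shrink $\tau_1$ until $a_0r\tau_1<1$ and the solution satisfies $|H|\le r$. The closed ball $U$ of radius $r$ about the origin then consists of regular functions, so it contains exactly one solution.

## 3. Global solutions

The history of the spacetime is stored in $(z,y)$, so a solution can be restarted at any time without new estimates.

**Theorem 3.1.** *Let $a_0>0$ and $|H_0|<H_c$.*

1. *Every regular solution on $[0,\tau_1]$ extends uniquely to a regular solution on $[0,\tau_2]$ for some $\tau_2>\tau_1$.*
2. *There is a unique maximal regular solution, of which all others are restrictions. Its domain is $[0,\tau_*)$ for some $0<\tau_*\le\infty$.*
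3. *If $\tau_*<\infty$, then*
$$\lim_{\tau\to\tau_*}a(\tau)=\infty\qquad\text{or}\qquad\limsup_{\tau\to\tau_*}|H(\tau)|=H_c .$$

*Proof.* 1. Let $Y$ be the corresponding solution of (2.1). Continue it by the Picard–Lindelöf solution through $(\tau_1,Y(\tau_1))$ and apply Proposition 2.2. Uniqueness is contained in Theorem 2.3.

2. By Theorem 2.3, regular solutions exist and any two agree on their common domain. Their union is therefore the maximal regular solution. By part 1, its domain has no largest element.

3. Suppose that $\tau_*<\infty$ and that both alternatives fail. Since $|(1/a)'|=|H|<H_c$, the function $1/a$ has a finite limit at $\tau_*$. This limit is positive because $a\not\to\infty$. Moreover $\sup|H|<H_c$, so $(a,H)$ remains in a compact set $K\subset\Omega$.

By (2.3) and Grönwall's inequality, $Y$ is bounded on $[0,\tau_*)$, and then so is $Y'$. Hence $Y(\tau)$ converges as $\tau\to\tau_*$ to a point of $K\times\mathcal C\times\mathcal C_{\mathbb R}\subset\mathcal O$. Since $F$ is continuous, $Y$ extends to a $C^1$ solution on $[0,\tau_*]$. By Proposition 2.2, this contradicts maximality. $\square$

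## 4. Outlook

In this formulation the choice of state enters only through the initial value of $(z,y)$. The system (2.1) can equally be started from any other point of $\mathcal O$, which offers a direct way to treat further homogeneous and isotropic states. It may also be convenient for numerical work, because the divergent terms have been cancelled analytically and the one remaining momentum integral converges absolutely.

The argument uses the same structural assumptions as [10, 12]: conformal coupling, and renormalization constants that remove $\Box R$ from the trace. They make $V''$ a function of the unknowns. For other couplings $V$ contains $a''$, the system no longer closes in this way, and one has to turn to the methods of [4, 7].
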